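\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[The analytic Theorem of Iterates]{The analytic Theorem of Iterates for accretive\\ and microhyperbolic Operators}
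\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the analytic Problem of Iterates for accretive differential operators: all analytic vectors of such an operator are analytic if and only if it is subelliptic. Nothing is assumed about the order of the operator or about the multiplicity and geometry of its characteristics. We also prove the Theorem of Iterates for non-trapping microhyperbolic operators, with characteristics of any multiplicity and arbitrary lower order terms. In the analytic class these results contain both M\'etivier's theorem on self-adjoint operators and the theorem of Baouendi and M\'etivier on operators of principal type. Examples show that in general the Theorem of Iterates does not imply hypoellipticity and is not determined by the principal symbol.
\end{abstract}

\maketitle

\section{Introduction}

The Problem of Iterates asks whether estimates for the powers $P^ku$ of a single differential operator control all derivatives of $u$. Surveys can be found in \cite{BCR} and \cite{De1}, and recent work on non-elliptic operators in \cite{BCCJ}, \cite{CD}, \cite{De2}, \cite{FS1} and \cite{FS2}. This paper deals with the analytic class, in which the problem was first posed.

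Let $P=\sum_{|\alpha|\le d}a_\alpha(x)D^\alpha$, $D=-i\partial$, be an operator of order $d\geq1$ with analytic coefficients in a connected open set $U\subseteq\R^n$, and let $p$ be its principal symbol. A distribution $u$ is an \emph{analytic vector} of $P$, written $u\in\An(U;P)$, if for each $V\Subset U$ there is $C>0$ with
\[
\|P^ku\|_{L^2(V)}\le C^{k+1}(dk)!,\qquad k\in\N_0.
\]
The space $\An(U)$ of analytic functions is always contained in $\An(U;P)$. We say that the \emph{Theorem of Iterates holds for $P$} if $\An(V;P)=\An(V)$ for all open $V\subseteq U$. This is so for elliptic operators by \cite{Ko} and \cite{KN}, which leaves the basic question:
\begin{quote}
For which non-elliptic operators does the Theorem of Iterates hold?
\end{quote}
The two classical results point in opposite directions. M\'etivier \cite{Me} proved that it holds for no formally self-adjoint non-elliptic operator. Baouendi and M\'etivier \cite{BM} proved that it holds for every hypoelliptic operator of principal type.

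Our main result is a complete answer for a class in which both phenomena occur. We call $P$ \emph{accretive} if for each $V\Subset U$ there is a constant $C$ such that
\begin{equation}\label{accretive}
\real\langle P\varphi,\varphi\rangle\geq -C\|\varphi\|^2,\qquad\varphi\in\D(V),
\end{equation}
in the norm of $L^2$. Testing on oscillating functions shows that then $\real p\geq0$. We write $H_f=(\partial_\xi f,-\partial_xf)$ for the Hamilton field of $f$, and $\Char P$ for the zero set of $p$ in $U\times(\R^n\setminus\{0\})$.

\begin{Thm}\label{MainThm}
Let $n\geq2$ and let $P$ be accretive. Then the following statements are equivalent:
\begin{enumerate}
\item The Theorem of Iterates holds for $P$.
\item For each $\rho\in\Char P$ there is $j\in\N$ such that $(H_{\imag p}^j\real p)(\rho)\neq0$.
\item $P$ is subelliptic: for each $V\Subset U$ there are $\delta<1$ and $C>0$ with
\[
\|\varphi\|_{H^{d-\delta}}\le C(\|P\varphi\|+\|\varphi\|),\qquad\varphi\in\D(V).
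\]
\end{enumerate}
If $d$ is even, they are also equivalent to:
\begin{enumerate}
\item[(4)] $D_t^d+P$ is analytic hypoelliptic in $\R\times U$.
\end{enumerate}
\end{Thm}

The main point is the implication $(1)\Rightarrow(2)$. It produces non-analytic vectors at characteristic points of arbitrary degeneracy, where there is no normal form, and for operators to which the spectral theorem does not apply. A special case is:

\begin{Cor}\label{SectorCor}
Let $n\ge2$, let $P$ be accretive, and suppose that $\real p\equiv0$ or that $|\imag p|\le C\real p$. Then the Theorem of Iterates holds for $P$ if and only if $P$ is elliptic.
\end{Cor}

Indeed, in the second case $dp=0$ on $\Char P$, so in both cases (2) means that $\Char P=\emptyset$. If $P$ is formally self-adjoint, the corollary applies to $iP$ and gives M\'etivier's theorem. It also covers all second order operators with real coefficients and non-negative characteristic form, whatever the drift term. The equivalence with (4) identifies the accretive operators for which the phenomenon of Baouendi and Goulaouic \cite{BG1} occurs.

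\subsection{Preliminaries}
For $s\geq1$ let $\G^s(U)$ be the Gevrey class, and let $\G^s(U;P)$ be the space of vectors defined with $(dk)!^s$ in place of $(dk)!$. For $s>1$ the equality of these spaces characterizes ellipticity \cite{Me}. Non-elliptic operators fail in the same way in all strongly non-quasianalytic Denjoy--Carleman classes \cite{FS2}. On the other hand, for hypoelliptic operators of principal type, $s$-Gevrey vectors are locally of Gevrey order $(ds-\delta)/(d-\delta)$ with some $\delta<1$, see \cite{BM}. Starting from the estimate behind this fact, F\"urd\"os and Schindl \cite{FS1} obtained Theorems of Iterates for these operators in several non-analytic classes, one of which is $\bigcap_{s>1}\G^s$.

These positive results concern simple characteristics. By Theorem \ref{MainThm} this restriction is unavoidable for accretive operators. To go beyond it we use a notion of Kashiwara and Kawai \cite{KK}. Let $m(\rho)$ be the order of vanishing of $p$ at $\rho=(x,\xi)$, and let $p_\rho$ be the term of degree $m(\rho)$ in the Taylor series at $\rho$. We put $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, so that $\sigma(v,H_f)=df(v)$.

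\begin{Def}
Let $\Omega\subseteq U\times(\R^n\setminus\{0\})$ be open and $0\ne\theta\in\R^{2n}$. The symbol $p$ is \emph{microhyperbolic} in $\Omega$ with respect to $\theta$ if $p(\rho+it\theta)\neq0$ for all small $t>0$, locally uniformly in $\rho\in\Omega$. For $\rho\in\Omega\cap\Char P$ let then $\Gamma_\rho$ be the component of $\theta$ in $\{\vartheta\in\R^{2n}:p_\rho(\vartheta)\neq0\}$, and
\[
K_\rho=\{v\in\R^{2n}:\ \sigma(\theta,v)=1,\ \ \sigma(\vartheta,v)\geq0\text{ for all }\vartheta\in\Gamma_\rho\}.
\]
A \emph{generalized bicharacteristic} is a Lipschitz curve $\gamma:[0,\ell]\to\Omega\cap\Char P$, $\ell>0$, with $\dot\gamma(t)\in K_{\gamma(t)}$ for almost all $t$.

We say that $P$ satisfies \emph{condition} (M) if each point of $\Char P$ has a neighborhood in which $p$ is microhyperbolic with respect to some $\theta$, $m(\rho)\le d$, and there is no generalized bicharacteristic.
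\end{Def}

The inequality $m(x,\xi)\le d$ is automatic unless $p(x,\cdot)\equiv0$.

\begin{Thm}\label{MicroThm}
Let $p$ be microhyperbolic in $\Omega$, with $m(\rho)\le d$ there, and let $u\in\An(U;P)$. Then each point of $\Omega$ in the analytic wavefront set $\WF_au$ is the initial point of a generalized bicharacteristic contained in $\WF_au$. In particular, the Theorem of Iterates holds for every operator satisfying {\rm(M)}.
\end{Thm}

\begin{Thm}\label{GevreyThm}
Suppose that $P$ satisfies {\rm(M)} and that $m(\rho)\le m$ for all $\rho$, where $1\le m<d$. If $s\geq1$ and $2m(s-1)<s-m/d$, then
\[
\G^s(U;P)\subseteq\G^{s'}(U),\qquad s'=\frac{ds-m}{d-m}.
\]
In particular $\bigcap_{s>1}\G^s(U;P)=\bigcap_{s>1}\G^s(U)$.
\end{Thm}

No Levi condition is needed in either theorem. For solutions of $Pu=0$, the propagation in Theorem \ref{MicroThm} is the theorem of \cite{KK}, see also \cite[\S10]{Sj}. Analytic vectors are traces of solutions of a system in one more complex variable, so the result is also close to the theory in \cite{KS}. A semiclassical relative for simple characteristics is the absence of spectrum near non-trapping boundary points of the pseudospectrum \cite{DSZ}.

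\subsection{Outline of the paper}
Section \ref{Symbols} collects the geometry of microhyperbolic symbols. In Section \ref{Micro} we prove Theorems \ref{MicroThm} and \ref{GevreyThm}. We deform the weight of the FBI transform as in \cite{Sj}, and apply a maximum principle to all iterates at once.

Theorem \ref{MainThm} is proved in Section \ref{Accr}. For a maximal accretive realization $A$ of $P$, the operators $e^{-TA^{1/d}}$ produce analytic vectors. If these are all analytic, a Phragm\'en--Lindel\"of argument shows that $e^{-tA}$ destroys oscillations of frequency $\lambda$ within a time $O(\lambda^{1-d})$. Gaussian beams along a curve in $\Char P$ live longer than that.

Section \ref{Misc} contains criteria for (M) and examples. We do not classify all operators. Example \ref{Bessel} shows that such a classification cannot be phrased in terms of the principal symbol alone, and that \eqref{accretive} cannot be weakened to $\real p\geq0$ in Theorem \ref{MainThm}.

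\section{Microhyperbolic symbols}\label{Symbols}

In this section $p$ is microhyperbolic in $\Omega$ with respect to $\theta$, and $\Sigma=\Omega\cap\Char P$.

\subsection{The cones}
We use the following known result.

\begin{Prop}[{\cite[Lemmas 8.7.2--8.7.4]{H1}}]\label{Cones}
Let $\rho_0\in\Sigma$. Then $p_{\rho_0}(\theta)\neq0$, and $\Gamma_{\rho_0}$ is an open convex cone. For every compact $L\subseteq\Gamma_{\rho_0}$ there is $c>0$ such that
\begin{equation}\label{lower}
|p(\rho+it\vartheta)|\geq c\,t^{m(\rho_0)}\qquad\text{for }\rho\in\R^{2n},\ |\rho-\rho_0|<c,\ 0<t<c,\ \vartheta\in L.
\end{equation}
\end{Prop}

\begin{Lem}\label{ConeLemma}
\begin{enumerate}
\item A compact subset of $\Gamma_{\rho_0}$ lies in $\Gamma_\rho$ for all $\rho\in\Sigma$ near $\rho_0$.
\item The sets $K_\rho$ are non-empty, convex and locally uniformly bounded, and their graph is closed in $\Sigma\times\R^{2n}$. If $g$ is smooth and real, then
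\begin{equation}\label{dual}
H_g(\rho)\in\Gamma_\rho\quad\Longleftrightarrow\quad dg_\rho(v)<0\ \text{ for all }v\in K_\rho.
\end{equation}
\item If $S\subseteq\Sigma$ is a submanifold on which $m(\rho)$ is constant, then $\sigma(w,v)=0$ for all $\rho\in S$, $w\in T_\rho S$ and $v\in K_\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may assume that the compact set $L$ is convex and contains $\theta$. By \eqref{lower}, $p$ is microhyperbolic in a fixed neighborhood of $\rho_0$ with respect to each $\vartheta\in L$. Hence $p_\rho$ has no zero in $L$ for $\rho$ in this neighborhood.

(2) The graph is closed by (1). Also by (1), locally all $\Gamma_\rho$ contain a ball $\{|\vartheta-\theta|\le1/M\}$, which gives $|v|\le M$ on $K_\rho$. Separating a point from an open convex cone, we see that $\vartheta\notin\Gamma_\rho$ if and only if $\sigma(\vartheta,v)\le0$ for some $v\in K_\rho$. This proves \eqref{dual}, and for $\vartheta=0$ it shows $K_\rho\neq\emptyset$.

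(3) The derivatives of $p$ of order $m(\rho)-1$ vanish on $S$, so their differentials annihilate $w$. Thus $p_\rho$, and with it $\Gamma_\rho$, is invariant under translation by $\R w$.
\end{proof}

\subsection{Generalized bicharacteristics}
The first lemma constructs curves by proximal aiming, cf.\ \cite[Chapter 4]{CLSW}. The second constructs an escape function when there are no curves.

\begin{Lem}\label{Viability}
Let $F\subseteq\Sigma$ be closed in $\Omega$. Suppose that $H_g(\rho)\notin\Gamma_\rho$ whenever $g$ is smooth and real and $g|_F$ has a local minimum at $\rho$. Then each $\rho_0\in F$ is the initial point of a generalized bicharacteristic in $F$.
\end{Lem}

\begin{proof}
Choose a closed ball $B\subseteq\Omega$ of radius $3r$ about $\rho_0$, and a bound $M$ for the sets $K_\rho$ over $B$. If $|a-\rho_0|\le r$, let $b$ be a point of $F\cap B$ nearest to $a$. It lies in the interior of $B$. The hypothesis for $g=|\cdot-a|^2$ and \eqref{dual} give $v\in K_b$ with $(a-b)\cdot v\le0$. Hence
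\[
\dist(a+\tau v,F\cap B)^2\le\dist(a,F\cap B)^2+\tau^2M^2,\qquad\tau>0.
\]
Let $\ell=r/M$. Starting at $\rho_0$, we make $N$ such steps with $\tau=\ell/N$. This gives an $M$-Lipschitz polygon $\gamma_N$ on $[0,\ell]$ at distance $O(N^{-1/2})$ from $F\cap B$. A subsequence converges uniformly to a curve $\gamma$ in $F$ with $\sigma(\theta,\dot\gamma)=1$. If $\vartheta\in\Gamma_{\gamma(t)}$, then by Lemma \ref{ConeLemma}(1) the functions $\sigma(\vartheta,\gamma_N)$ are increasing in a fixed neighborhood of $t$ for large $N$ in the subsequence. So $\dot\gamma(t)\in K_{\gamma(t)}$ wherever the derivative exists.
\end{proof}

\begin{Lem}\label{Escape}
Suppose that the closed ball $B\subseteq\Omega$ of radius $2r$ about $\rho_0\in\Sigma$ contains no generalized bicharacteristic. Then there is a smooth real function $g$ such that $g(\rho_0)<0$, $g(\rho)>0$ for $|\rho-\rho_0|\geq r$, and $H_g(\rho)\in\Gamma_\rho$ for all $\rho\in B\cap\Sigma$.
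\end{Lem}

\begin{proof}
The set $Y=\{(\rho,v):\rho\in B\cap\Sigma,\ v\in K_\rho\}$ is compact. Let $|v|\le M$ on $Y$ and put $\eps=r/(8M)$. It suffices to find a smooth $f$ with $\sup|f|<\eps$ and $df_\rho(v)>1$ on $Y$. By \eqref{dual} we can then take $g=|\rho-\rho_0|^2-r^2/2-4rMf$.

If there is no such $f$, the Hahn--Banach theorem in $C(Y)$ gives a probability measure $\mu$ on $Y$ with $|\int df_\rho(v)\,d\mu|\le\eps^{-1}\sup|f|$ for all test functions $f$. Let $J$ be the image of the vector measure $v\,d\mu$ under $(\rho,v)\mapsto\rho$. By convexity, the density of $J$ with respect to the image of $\mu$ lies in $K_\rho$ almost everywhere. So $J\neq0$, and the divergence of $J$ is a finite measure. By Smirnov's theorem \cite[Theorems A and C]{Sm}, such a vector measure is a superposition, without cancellation, of rectifiable curves. In particular there is a non-constant curve in $\supp J$ whose unit tangent is $dJ/d|J|$ almost everywhere. Parametrized by $\sigma(\theta,\cdot)$, it is a generalized bicharacteristic in $B$, a contradiction.
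\end{proof}

\section{Vectors of microhyperbolic operators}\label{Micro}

\subsection{The FBI transform at a maximum point}
We identify $\rho=(x,\xi)$ with $z=x-i\xi\in\C^n$. Fix $\rho_0=(x_0,\xi_0)$ with $\xi_0\ne0$, and let $B_r$ be the closed ball of radius $r$ about $\rho_0$. Choose $0<R<|\xi_0|$ so small that the complex ball $\{|y-x_0|\le7R\}$ meets $\R^n$ inside $U$ and the coefficients of $P$ are holomorphic near it. Let $\chi$ be a test function supported in $\{|y-x_0|<3R\}$ and equal to $1$ for $|y-x_0|\le2R$. In this section $\|\cdot\|$ is the $L^2$-norm on $\{|y-x_0|<3R\}$. For small $h>0$ we set
\[
T_hv(z)=\int e_z(y)\chi(y)v(y)\,dy,\qquad e_z(y)=e^{-(z-y)^2/2h},\qquad\Phi(z)=\tfrac12|\xi|^2.
\]
Then $|e_z(y)|=e^{\Phi(z)/h-|x-y|^2/2h}$, so $|T_hv|\le Ce^{\Phi/h}\|v\|$. A point of $B_R$ lies outside $\WF_av$ if and only if $e^{-\Phi/h}T_hv=O(e^{-c/h})$ near that point for some $c>0$, see \cite[\S6]{Sj}. The $s$-Gevrey wavefront set is described in the same way by the bound $O(\exp(-ch^{-1/s}))$, cf.\ \cite{CD}.

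Let $g$ be a smooth real function on $\R^{2n}$ and $\Psi=\Phi+\delta g$. We put $y_*=z+2\partial_z\Psi(z)$. Since $2\partial_z=\partial_x+i\partial_\xi$, we have
\begin{equation}\label{rhodelta}
\rho_\delta:=\bigl(y_*,i(z-y_*)\bigr)=\rho+\delta\nabla g(\rho)+i\delta H_g(\rho).
\end{equation}

\begin{Lem}\label{Multiplier}
Given $g$ and $0<r\le R/2$, there are $C,c>0$ such that the following holds for $0\le\delta\le c$, $0<h\le c$ and $z\in B_{R/2}$. If $|T_hv|\le Se^{\Psi/h}$ on the ball of radius $r$ about $z$, and $b$ is holomorphic and bounded for $|y-x_0|<4R$, then
\[
e^{-\Psi(z)/h}\bigl|T_h(bv)(z)-b(y_*)T_hv(z)\bigr|\le C\sup|b|\,\bigl(h^{1/2}S+e^{-c/h}\|v\|\bigr).
\]
\end{Lem}

\begin{proof}
Consider the entire function
\[
I(w)=\int e^{w\cdot(y-y_*)/h}e_z\chi v\,dy=T_hv(z+w)\,e^{(w^2/2-2w\cdot\partial_z\Psi(z))/h}.
\]
Taylor's formula for $\Psi$ gives $|I(w)|\le Se^{(\Psi(z)+C|w|^2)/h}$ for $|w|\le r$. We apply Cauchy's inequality on the polydisc of radius $(h|\alpha|)^{1/2}$. For $0<nh|\alpha|\le r^2$ this yields
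\[
\bigl|T_h\bigl((y-y_*)^\alpha v\bigr)(z)\bigr|=h^{|\alpha|}|\partial^\alpha I(0)|\le(C_1h|\alpha|)^{|\alpha|/2}Se^{\Psi(z)/h}.
\]
Assume $\sup|b|=1$, and expand $b$ at $y_*$ to order $N=\lfloor\kappa/h\rfloor$, where $\kappa>0$ is small. The terms with $1\le|\alpha|<N$ contribute at most
\[
Se^{\Psi(z)/h}\sum_{1\le j<N}(C_2hj)^{j/2}\le Ch^{1/2}Se^{\Psi(z)/h}.
\]
Since $y_*=x+O(\delta)$, the remainder is bounded on $\supp\chi$ by $(C_3(|x-y|+\delta))^N$. For all $t\geq0$,
\[
(C_3(t+\delta))^Ne^{-t^2/2h}\le(2C_3\sqrt\kappa)^N+(2C_3\delta)^N\le2e^{-N}
\]
if $\kappa$ and $\delta$ are small. So the remainder contributes $O(e^{(\Phi(z)-\kappa)/h}\|v\|)$. Finally, $|\Psi-\Phi|\le\kappa/2$ on $B_R$ for small $\delta$.
\end{proof}

Define $b_k(y)=b_k(y;z,h)$ by $(h^d\,{}^tP)^ke_z=b_ke_z$. Then $b_1=p(y,i(z-y))+O(h)$. We pass from $b_k$ to $b_{k+1}$ by an operator $\sum_{|\alpha|\le d}c_\alpha(hD_y)^\alpha$ whose coefficients are holomorphic in $y$ and bounded uniformly for $z\in B_R$ and $h\le1$. Cauchy's inequalities on $k$ nested balls therefore give $|b_k|\le C^k$ for $|y-x_0|<5R$ and $hk\le1$. On $\supp d\chi$ we have $|x-y|\geq R$. So for $v,Pv\in L^2$, $z\in B_R$ and $hk\le1$, an integration by parts shows that
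\begin{equation}\label{parts}
T_h(b_k\,h^dPv)(z)=T_h(b_{k+1}v)(z)+O\bigl(C^ke^{(\Phi(z)-R^2/2)/h}\|v\|\bigr).
\end{equation}
The case $k=0$, Lemma \ref{Multiplier} and \eqref{rhodelta} give our basic estimate.

\begin{Cor}\label{Touch}
In the situation of Lemma \ref{Multiplier}, suppose that $Pv\in L^2$ and $|T_hv(z)|=Se^{\Psi(z)/h}$. Then, with new constants depending on $g$ and $r$,
\[
e^{-\Psi(z)/h}|T_h(h^dPv)(z)|\geq\bigl(|p(\rho_\delta)|-Ch^{1/2}\bigr)S-Ce^{-c/h}\|v\|.
\]
\end{Cor}

\subsection{Analytic vectors}
Let $u\in\An(U;P)$ and $u_k=(h^dP)^ku$. There are $C_0,L>0$ with $\|u_k\|\le C_0(Lhk)^{dk}$, where $0^0=1$. If $E\subseteq B_{R/2}$ is compact and disjoint from $\WF_au$, then there are $C,c>0$ such that
\begin{equation}\label{outside}
|T_hu_k|\le C^{k+1}e^{(\Phi-c)/h}\quad\text{on }E,\qquad hk\le1.
\end{equation}
Indeed, $k$ applications of \eqref{parts} replace $T_hu_k$ by $T_h(b_ku)$, with an error of this size. We then use Lemma \ref{Multiplier} with $\delta=0$, a small $r$ and $S=Ce^{-c/h}$.

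\begin{Prop}\label{Holmgren}
Let $p$ and $u$ be as in Theorem \ref{MicroThm} and $\rho_0\in\Sigma\cap\WF_au$. If $g$ is smooth and real, and its restriction to $\WF_au$ has a local minimum at $\rho_0$, then $H_g(\rho_0)\notin\Gamma_{\rho_0}$.
\end{Prop}

\begin{proof}
Suppose that $H_g(\rho_0)\in\Gamma_{\rho_0}$. Adding $|\rho-\rho_0|^2-g(\rho_0)$ to $g$, we may assume that $g(\rho_0)=0$ and that $g\geq|\rho-\rho_0|^2$ on $\WF_au$ near $\rho_0$. Since $m(\rho_0)\le d$, by \eqref{lower} and \eqref{rhodelta} there is $\eta>0$ with
\begin{equation}\label{ellipticdelta}
|p(\rho_\delta)|\geq2(\eta\delta)^d
\end{equation}
for $\rho$ near $\rho_0$ and small $\delta>0$. Put $\beta=\eta/(2eL)$. Fix $r\le R/4$ so small that these statements hold in $B_{2r}$ and that $|g|\le\beta$ there. For a small fixed $\delta>0$ set
\[
\eps=\eta\delta,\qquad N=\lfloor2\beta\delta/h\rfloor,\qquad v_k=\eps^{-dk}u_k.
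\]
Then $\|v_k\|\le C_0e^{-dk}$ for $k\le N$. Let
\begin{equation}\label{Sh}
S_h=\max\bigl\{e^{-\Psi(z)/h}|T_hv_k(z)|:\ 0\le k\le N,\ z\in B_{2r}\bigr\}.
\end{equation}
As $\rho_0\in\WF_au$ and $g(\rho_0)=0$, the number $S_h$ is not exponentially small. We let $h\to0$ along a sequence with $S_h\geq e^{-o(1)/h}$.

The quantity in \eqref{Sh} is exponentially small in three cases. If $k=N$, it is $O(e^{-\beta\delta/h})$. If $g(z)\geq r^2/2$, it is $O(e^{-\delta r^2/2h})$. Finally, the compact set
\[
E=\{\rho:\ r\le|\rho-\rho_0|\le2r,\ g(\rho)\le r^2/2\}
\]
does not meet $\WF_au$. On $E$, \eqref{outside} gives the bound $C(C\eps^{-d})^Ne^{(\beta\delta-c)/h}$ with $C,c$ independent of $\delta$. This is exponentially small if $\delta$ is small enough, because $\delta\log(1/\delta)\to0$.

Hence the maximum is attained at some $k<N$ and $z\in B_r$. We apply Corollary \ref{Touch} to $v_k$. Since $h^dPv_k=\eps^dv_{k+1}$, \eqref{ellipticdelta} gives
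\[
\eps^dS_h\geq(2\eps^d-Ch^{1/2})S_h-Ce^{-c/h}.
\]
This is impossible as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MicroThm}]
By \cite{BCM}, every analytic vector satisfies $\WF_au\subseteq\Char P$. By Proposition \ref{Holmgren}, Lemma \ref{Viability} applies to $F=\Omega\cap\WF_au$. If (M) holds, it follows that $\WF_au=\emptyset$. The same argument applies in every open subset of $U$.
\end{proof}

\subsection{Gevrey vectors}
\begin{proof}[Proof of Theorem \ref{GevreyThm}]
Fix $\rho_0$ and a small $r$. If $\rho_0\in\Char P$, take $g$ from Lemma \ref{Escape}. Otherwise take $g=|\rho-\rho_0|^2-r^2/2$. By \eqref{lower} and compactness, there is $c_1>0$ with $|p(\rho_\delta)|\geq2c_1\delta^m$ on $B_{2r}$ for small $\delta>0$.

If $u\in\G^s(U;P)$, then $\|u_k\|\le C_0(Lhk^s)^{dk}$. With a small constant $\kappa>0$ we set
\[
a=\frac{s-1}{s-m/d},\qquad\delta=\kappa h^a,\qquad\eps^d=c_1\delta^m,\qquad N=\bigl\lfloor(\eps/(eLh))^{1/s}\bigr\rfloor.
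\]
Define $v_k$ and $S_h$ as above. Again $\|v_k\|\le C_0e^{-dk}$ for $k\le N$. We have $\delta/h=\kappa h^{-1/s'}$, while $N\sim c\,\kappa^{m/(ds)}h^{-1/s'}$ with $c>0$ independent of $\kappa$. Since $m<ds$, we can fix $\kappa$ so that $N\geq\delta h^{-1}\max_{B_{2r}}|g|$ for small $h$.

Then the quantity in \eqref{Sh} is bounded uniformly in $h$ if $k=N$ or $z\notin B_r$. If the maximum is attained elsewhere, Corollary \ref{Touch} gives $(\eps^d-Ch^{1/2})S_h\le Ce^{-c/h}$. Here $h^{1/2}=o(\eps^d)$, because $am<1/2$. In either case $S_h=O(1)$. As $g(\rho_0)<0$, we obtain $e^{-\Phi/h}T_hu=O(\exp(-ch^{-1/s'}))$ near $\rho_0$. Since $\rho_0$ was arbitrary, $u\in\G^{s'}(U)$. The last assertion follows because $s'\to1$ as $s\to1$, and $\G^s(U)\subseteq\G^s(U;P)$.
\end{proof}

\section{Vectors of accretive operators}\label{Accr}

Let $P$ be accretive, $x_0\in U$, and let $V\Subset U$ be a ball about $x_0$. Adding a constant to $P$ does not change its analytic vectors, by the binomial formula. So we assume that \eqref{accretive} holds on $V$ with $C=0$.

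We need two facts from operator theory, see \cite[Chapter IV, \S4]{SF}. First, two densely defined accretive operators which are formally adjoint to each other have maximal accretive extensions which are adjoint to each other. We apply this to $P$ and its formal adjoint on $\D(V)$. We get a maximal accretive operator $A$ in $L^2(V)$ whose domain $D(A)$ contains $\D(V)$, and $Af=Pf$ in the sense of distributions for all $f\in D(A)$.

Second, a maximal accretive operator $B$ defines a contraction semigroup $e^{-tB}$ and has a functional calculus with
\begin{equation}\label{vN}
\|F(B)\|\le\sup_{\real\lambda>0}|F(\lambda)|
\end{equation}
(von Neumann's inequality). Here $F$ is holomorphic in the right half-plane and continuous on its closure in the Riemann sphere. We put $A_h=h^{d-1}A$.

\subsection{Consequences of the Theorem of Iterates}
In this subsection $W\subseteq V$ is an open neighborhood of $x_0$, and we assume:
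\begin{equation}\label{Hyp}\tag{$\ast$}
\text{every }u\in\An(W;P)\text{ is analytic near }x_0.
\end{equation}

\begin{Lem}\label{Baire}
There are an open neighborhood $\omega$ of $x_0$, a constant $c_0>0$ and functions $\chi_h\in\D(W)$, with $0\le\chi_h\le1$ and $\chi_h=1$ on $\omega$, such that the contractions $\Pi_hu=\mathbf 1_{\{|hD|\geq1/2\}}(\chi_hu)$ satisfy
\[
\|\Pi_hu\|\le e^{-c_0/h}\sup_{k\geq0}\frac{\|(P+\lambda)^ku\|_{L^2(W)}}{(dk)!}
\]
for all small $h$, all $u\in L^2(V)$ and all $\lambda\in\C$ with $|\lambda|\le h^{1/4-d}$.
\end{Lem}

\begin{proof}
Let $X\subseteq\An(W;P)$ be the Banach space with norm $\|u\|_X=\sup_k\|P^ku\|_{L^2(W)}/(2^k(dk)!)$. For large $j$ let $\omega_j$ be the ball of radius $1/j$ about $x_0$. By \eqref{Hyp}, $X$ is the union of the closed, convex and symmetric sets
\[
\{u\in X:\ \|D^\alpha u\|_{L^2(\omega_j)}\le j^{|\alpha|+1}|\alpha|!\ \text{ for all }\alpha\}.
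\]
By Baire's theorem one of them is a neighborhood of $0$. For this $j$ choose $\psi_N\in\D(\omega_j)$ with $0\le\psi_N\le1$, $\psi_N=1$ on $\omega=\omega_{2j}$, and $|D^\alpha\psi_N|\le(CN)^{|\alpha|}$ for $|\alpha|\le N$, see \cite[Theorem 1.4.2]{H1}. Leibniz' rule gives $\||D|^N(\psi_Nu)\|\le C(CN)^N\|u\|_X$. With $\chi_h=\psi_N$, $N=\lfloor\kappa/h\rfloor$ and $\kappa$ small, we get $\|\Pi_hu\|\le Ce^{-\kappa/h}\|u\|_X$.

Since $|\lambda|^k\le(dk)!\exp(|\lambda|^{1/d})$, the binomial formula bounds $\|u\|_X$ by $\exp(|\lambda|^{1/d})$ times the supremum in the statement. It remains to note that $|\lambda|^{1/d}=o(1/h)$.
\end{proof}

The first consequence is that no oscillation can reach $x_0$ from outside $W$.

\begin{Lem}\label{NoEntry}
Let $f_h\in D(A)$ vanish in $W$, and let $\|f_h\|+h^{1/2}\|A_hf_h\|$ be bounded. Then
\[
\int_0^\infty e^{-2t}\|\Pi_he^{-tA_h}f_h\|^2\,dt\longrightarrow0\qquad\text{as }h\to0.
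\]
\end{Lem}

\begin{proof}
Let $z=1+i\mu$ and $u_z=(A_h+z)^{-1}f_h$. By Plancherel's theorem the integral equals $\frac1{2\pi}\int\|\Pi_hu_z\|^2d\mu$. In $W$ we have $(P+h^{1-d}z)u_z=0$. So Lemma \ref{Baire} gives $\|\Pi_hu_z\|\le Ce^{-c_0/h}$ for $|z|\le h^{-3/4}$.

For the other $z$ we write $u_z=z^{-1}(f_h-(A_h+z)^{-1}A_hf_h)$. Using Plancherel's theorem once more, we see that they contribute at most $Ch^{3/4}\|f_h\|^2+Ch^{3/2}\|A_hf_h\|^2=O(h^{1/2})$.
\end{proof}

The second consequence is the central step of the proof: oscillations near $x_0$ have a bounded lifetime. The use of a maximum principle here is in the spirit of \cite{TZ}.

\begin{Prop}\label{Lifetime}
Let $d\geq2$. There is $t_*>0$ with the following property. Let $B_h=A_h+i\mu_h$, where $\mu_h\in\R$ and $|\mu_h|\le h^{-3/4}$. If $w_h\in D(A)$, $\|w_h\|\le1$ and $\|B_hw_h\|$ is bounded, then for each $t>t_*$
\[
\|\Pi_he^{-tB_h}w_h\|\longrightarrow0\qquad\text{as }h\to0.
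\]
\end{Prop}

\begin{proof}
Let $g_h\in L^2(\R^n)$ be any unit vectors. The functions $\phi_h(t)=\langle\Pi_he^{-tB_h}w_h,g_h\rangle$ are bounded by $1$ and uniformly Lipschitz on $[0,\infty)$. It suffices to show that each locally uniform limit $\phi$ along a sequence $h\to0$ vanishes for $t>t_*$. We write $\Lambda_h(F)=\langle\Pi_hF(B_h)w_h,g_h\rangle$ and $d'=d/(d-1)$.

\emph{Step 1.} By \eqref{vN}, the function
\[
G_h(T)=\Lambda_h\bigl(e^{-T\lambda^{1/d}}\bigr)
\]
is holomorphic and bounded by $1$ in the sector $|\arg T|<\pi/(2d')$. Put $T_h=h^{-1/d'}/\cos(\pi/(2d))$. For real $T\geq T_h$, $\real\lambda>0$ and $s=h^{-1/d'}|\lambda|^{1/d}$ we have
\[
\bigl|(h^{1-d}\lambda)^ke^{-T\lambda^{1/d}}\bigr|\le s^{dk}e^{-s}\le(dk)!.
\]
Hence $u=\exp(-TB_h^{1/d})w_h$ satisfies $\|(P+ih^{1-d}\mu_h)^ku\|\le(dk)!$ for all $k$. Lemma \ref{Baire} gives $|G_h(T)|\le e^{-c_0/h}$ for $T\geq T_h$.

Thus $\zeta\mapsto G_h(T_h\zeta^{1/d'})$ is bounded by $1$ in the half-plane $\real\zeta>0$, and by $e^{-c_0/h}$ on the slit $[1,\infty)$. The harmonic measure of the slit in the slit half-plane is $\frac2\pi\real\arcsin\zeta$. For $0<\zeta<1$ this is at least $2\zeta/\pi$. The two constants theorem yields
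\begin{equation}\label{Gdecay}
|G_h(T)|\le\exp(-\kappa T^{d'})\quad\text{for }0<T\le T_h,\qquad\kappa=\frac{2c_0}{\pi}\Bigl(\cos\frac\pi{2d}\Bigr)^{d'}.
\end{equation}
Note that $h$ has dropped out of this bound.

\emph{Step 2.} Let $S$ be the closed sector $|\arg\beta|\le\pi/(2d)$. The function
\[
Q_h(\beta)=\Lambda_h\bigl((\lambda^{1/d}-\beta)^{-1}\bigr)
\]
is holomorphic in $\C\setminus S$ and bounded by $1/\dist(\beta,S)$. For $\real\beta<0$ it equals $\int_0^\infty e^{\beta T}G_h(T)\,dT$. Passing to a subsequence, we may assume that $G_h\to G$ and $Q_h\to Q$ locally uniformly. By \eqref{Gdecay}, $|G(T)|\le\exp(-\kappa T^{d'})$ for all $T>0$. As $\C\setminus S$ is connected, $Q$ is the restriction of the entire function $\int_0^\infty e^{\beta T}G(T)\,dT$. Young's inequality gives
\[
|Q(\beta)|\le C\exp(t_*|\beta|^d),\qquad\beta\in\C,
\]
where $t_*$ depends only on $\kappa$ and $d$.

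\emph{Step 3.} If $\real z>0$, the roots $\beta_1,\dots,\beta_d$ of $\beta^d=-z$ lie outside $S$, and
\[
\frac1{\lambda+z}=\sum_{j=1}^d\frac1{d\beta_j^{d-1}}\cdot\frac1{\lambda^{1/d}-\beta_j}.
\]
We apply $\Lambda_h$ and pass to the limit:
\[
\int_0^\infty e^{-zt}\phi(t)\,dt=\sum_{j=1}^d\frac{Q(\beta_j)}{d\beta_j^{d-1}}=\frac1{2\pi i}\oint_{|\beta|^d=|z|+1}\frac{Q(\beta)}{\beta^d+z}\,\mathrm d\beta.
\]
The right-hand side is an entire function of $z$ of exponential type at most $t_*$. By the Paley--Wiener theorem, applied to $e^{-t}\phi(t)\in L^2(0,\infty)$, we have $\phi(t)=0$ for $t>t_*$.
\end{proof}

\subsection{Gaussian beams}
The following construction is classical, cf.\ \cite{Ra}. We give the proof because the symbol is complex and the curve may be a single point.

\begin{Lem}\label{Beam}
Let $(x(t),\xi(t))$, $0\le t\le\ell$, be an integral curve of $H_{\imag p}$ in $\Char P$ with $x(t)\in V$. Then there are $v_h(t)\in\D(V)$, supported in a ball of prescribed small radius about $x(t)$, such that $C^{-1}\le\|v_h(t)\|\le C$, $\|A_hv_h(0)\|=O(h^{-1/2})$ and, uniformly in $t$,
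\[
\|e^{-tA_h}v_h(0)-v_h(t)\|+\|(x-x(t))v_h(t)\|+\|(hD-\xi(t))v_h(t)\|=O(h^{1/2}).
\]
\end{Lem}

\begin{proof}
Put $q=-ip$. Since $\real p\geq0$, along the curve we have $d\real p=0$ and $(\real p)''\geq0$. Thus $\dot x=q_\xi$ and $\dot\xi=-q_x$, and $\xi\cdot\dot x=0$ by Euler's identity. With derivatives taken along the curve, let the matrices $Y,Z$ solve
\[
\dot Y=q_{\xi x}Y+q_{\xi\xi}Z,\qquad\dot Z=-q_{xx}Y-q_{x\xi}Z,\qquad Y(0)=I,\quad Z(0)=iI.
\]
For $a\in\C^n$ and $X=(Ya,Za)$ we find
\[
\frac{d}{dt}\imag(\overline{Ya}\cdot Za)=-\imag(\overline X\cdot q''X)=\overline X\cdot(\real p)''X\geq0.
\]
So $\imag(\overline{Ya}\cdot Za)\geq|a|^2$, and $Y$ is invertible. The matrix $M=ZY^{-1}$ solves
\[
\dot M+q_{xx}+q_{x\xi}M+Mq_{\xi x}+Mq_{\xi\xi}M=0,\qquad M(0)=iI.
\]
It is symmetric by uniqueness, and $\imag M>0$ by the last inequality. With $y=x-x(t)$ and $\varphi=\xi(t)\cdot y+\frac12My\cdot y$, these equations say that $\partial_t\varphi+q(x,\partial_x\varphi)=O(|y|^3)$.

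We have $e^{-i\varphi/h}h^{d-1}Pe^{i\varphi/h}=ih^{-1}q(x,\partial_x\varphi)+r(t,x)+O(h)$ with a smooth function $r$. Let $\dot b+r(t,x(t))b=0$, $b(0)=1$, and put
\[
v_h=h^{-n/4}b(t)\psi(y)e^{i\varphi/h},
\]
where $\psi$ has small support and equals $1$ near $0$. Then
\[
|(\partial_t+A_h)v_h|\le Ch^{-n/4}(h^{-1}|y|^3+|y|+h)e^{-c|y|^2/h},
\]
which is $O(h^{1/2})$ in $L^2$. Duhamel's formula gives the estimate for the semigroup. The other estimates follow from the form of $v_h$ and from $q(x,\partial_x\varphi)=O(|y|)$.
\end{proof}

For the operators of Lemma \ref{Baire} it follows that, for small $h$,
\begin{equation}\label{survive}
\|\Pi_he^{-tA_h}v_h(0)\|\geq c>0
\end{equation}
on every compact time interval on which $x(t)\in\omega$ and $|\xi(t)|\geq3/4$.

\subsection{Non-analytic vectors}
We now combine the two preceding subsections. Plancherel's theorem in time is applied to coherent states much as in \cite{BBR}.

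\begin{Thm}\label{Existence}
Let $P$ be accretive, and let $\gamma=(x(t),\xi(t))$ be an integral curve of $H_{\imag p}$ in $\Char P$ with $x(0)=x_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $x(t)$ is not constant;
\item[(b)] $\gamma$ is constant and $d\geq2$;
\item[(c)] $d$ is even.
\end{enumerate}
Then for every sufficiently small open neighborhood $W$ of $x_0$ there is $u\in\An(W;P)$ which is not analytic in any neighborhood of $x_0$.
\end{Thm}

\begin{proof}
By analyticity the maximal extension of $\gamma$ stays in $\Char P$, and it stays over $x_0$ if $x(t)$ is constant on some interval. By homogeneity, for real $\lambda\neq0$ the curve
\begin{equation}\label{rescale}
t\longmapsto\bigl(x(s+\lambda^{d-1}(t-t_1)),\ \lambda\xi(s+\lambda^{d-1}(t-t_1))\bigr)
\end{equation}
is again an integral curve in $\Char P$.

In case (a) we thus get a curve over $V$, defined near $[0,t_1]$, with $x(0)\neq x_0$, $x(t_1)=x_0$ and $|\xi(t_1)|=1$. If $x(0)\notin\overline W$, we can choose $v_h(0)$ to vanish in $W$. Under \eqref{Hyp}, Lemma \ref{NoEntry} would then contradict \eqref{survive} for $t$ near $t_1$.

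Now let $x(t)\equiv x_0$, and assume (b) or (c). Suppose that \eqref{Hyp} holds, and fix $t_1>t_*$. We claim that there is an integral curve in $\Char P$ over $x_0$, defined near $[0,t_1]$, with $|\xi(t_1)|=1$. This is clear in case (b). In case (c) let $t_+$ be the upper end of the interval of existence of $\gamma$. If $t_+=\infty$, use \eqref{rescale} with $s=0$ and $\lambda=-1/|\xi(0)|$, noting that $\lambda^{d-1}<0$. If $t_+<\infty$, then $|\xi(s)|\to\infty$ as $s\to t_+$, since the Hamilton field vanishes at $\xi=0$. In this case use \eqref{rescale} with $\lambda=1/|\xi(s)|$ and $s$ close to $t_+$. This proves the claim.

Apply Lemma \ref{Beam} to this curve and put $f(t)=e^{-tA_h}v_h(0)$. Then $\|f\|+h^{1/2}\|f'\|\le C$, and \eqref{survive} holds on some interval $[t_1,t_1+\tau]$. Choose $0\neq\psi\in\D((0,\tau))$ and set
\[
w(\mu)=\int e^{-i\mu s}\psi(s)f(s)\,ds.
\]
The functions $i\mu w$ and $(A_h+i\mu)w$ are the Fourier transforms of $(\psi f)'$ and $\psi'f$. So Plancherel's theorem gives
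\begin{gather*}
\int\Bigl((1+h\mu^2)\|w\|^2+\|(A_h+i\mu)w\|^2\Bigr)\,d\mu\le C_1,\\
\int\|\Pi_he^{-t_1(A_h+i\mu)}w\|^2\,d\mu=2\pi\int|\psi(s)|^2\|\Pi_hf(t_1+s)\|^2\,ds\geq c_1>0,
\end{gather*}
with constants independent of $h$. Hence at some $\mu=\mu_h$ the first integrand is strictly less than $2C_1/c_1$ times the second. Put $w_h=w(\mu_h)/\|w(\mu_h)\|$ and $B_h=A_h+i\mu_h$. Then
\[
1+h\mu_h^2+\|B_hw_h\|^2\le\frac{2C_1}{c_1}\|\Pi_he^{-t_1B_h}w_h\|^2\le\frac{2C_1}{c_1}.
\]
So $\mu_h=O(h^{-1/2})$ and $\|B_hw_h\|$ is bounded, but $\|\Pi_he^{-t_1B_h}w_h\|$ does not tend to $0$. This contradicts Proposition \ref{Lifetime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The function $\imag p$ is constant along its Hamilton flow. So by analyticity, (2) says that no integral curve of $H_{\imag p}$, constant or not, lies in $\Char P$. Recall also that $d\real p=0$ on $\Char P$.

$(1)\Rightarrow(2)$. For even $d$ this is Theorem \ref{Existence}(c). For odd $d$ we show that (1) always fails. In this case $\real p\equiv0$, so $\Char P$ is invariant under the flow. Since $\imag p$ is odd in $\xi$ and $n\geq2$, the set $\Char P$ projects onto $U$. If $d_\xi p\neq0$ at one of its points, Theorem \ref{Existence}(a) applies. This always happens when $d=1$. It also happens when $dp\neq0$ on $\Char P$, for then $\Char P$ is a hypersurface whose projection to $U$ is somewhere a submersion, by Sard's theorem. In the remaining case Theorem \ref{Existence}(b) applies.

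$(2)\Rightarrow(1)$. Let $\rho_0\in\Char P$. By (2), $d\imag p(\rho_0)\neq0$, so $m(\rho)\le1$ near $\rho_0$. Choose $\theta$ with $d\imag p(\theta)<0$ near $\rho_0$. Then
\[
\real p(\rho+it\theta)=\real p(\rho)-t\,d\imag p(\theta)+O(t^2)>0
\]
for small $t>0$, and $p$ is microhyperbolic. At characteristic points $\Gamma_\rho$ is the half-space $d\imag p<0$, and $K_\rho$ consists of one non-zero multiple of $H_{\imag p}(\rho)$. A generalized bicharacteristic would be a reparametrized integral curve of $H_{\imag p}$ in $\Char P$. Hence (M) holds, and Theorem \ref{MicroThm} gives (1).

$(2)\Leftrightarrow(3)$. This is a case of the theorem of Egorov and H\"ormander \cite[Theorem 27.1.11]{H4}. Its sign condition holds because $\real p\geq0$. It then states that $P$ is subelliptic if and only if at each characteristic point $H_{\real zp}^j\imag zp\neq0$ for some $j\in\N$ and $z\in\C$. Condition (2) gives this with $z=i$. If (2) fails, all fields $H_{\real zp}$ are multiples of $H_{\imag p}$ along an integral curve in $\Char P$, and all these brackets vanish there.

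Finally let $d$ be even. If $P$ satisfies (2), so does the accretive operator $Q=D_t^d+P$. If $Qv$ is analytic in an open set, then $v$ is smooth there by subellipticity. Thus $v$ is an analytic vector of $Q$, and it is analytic by the implication $(2)\Rightarrow(1)$. Conversely, let $u$ be an analytic vector of $P$. Then $v=\sum_k(it)^{dk}(-P)^ku/(dk)!$ converges locally in $x$ for small $|t|$, and $Qv=0$. So (4) implies that $u=v(0,\cdot)$ is analytic.
\end{proof}

\begin{Cor}
Let $n\geq2$ and $\real p\geq0$. The Theorem of Iterates holds for all analytic operators with principal symbol $p$ if and only if $p$ satisfies condition {\rm(2)} of Theorem \ref{MainThm}.
\end{Cor}

\begin{proof}
The proof of $(2)\Rightarrow(1)$ used only $\real p\geq0$. For the converse it suffices to find, for each ball $V\Subset U$, an operator with principal symbol $p$ which is accretive in $V$. For odd $d$ take the Weyl quantization $p^w$, which is skew-symmetric. For even $d$ take $p^w+C(1-\Delta)^{d/2-1}$ with $C$ large, and use the Fefferman--Phong inequality \cite[Theorem 18.6.8]{H3}.
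\end{proof}

\section{Miscellanea}\label{Misc}

\subsection{Operators satisfying (M)}
The first case of the next result contains the analytic theorem of \cite{BM}.

\begin{Prop}\label{Classes}
In each of the following cases {\rm(M)} is satisfied, so the Theorem of Iterates holds for all lower order terms.
\begin{enumerate}
\item $p=eq^k$, where $k\in\N$, $e$ is the principal symbol of an elliptic analytic differential operator, and $q$ that of a hypoelliptic one of principal type, i.e.\ with $d_\xi q\neq0$ at its characteristic points.
\item Near each characteristic point $p$ is microhyperbolic and $m(\rho)\le d$. Moreover, $\Char P$ is a countable union of symplectic submanifolds, on each of which $m(\rho)$ is constant.
\item $n=2$ and $p=\prod_{j=1}^d(\xi_1-\lambda_j(x)\xi_2)$ with $\imag\lambda_j\le0$, where the roots need not be smooth. Moreover, there is no Lipschitz function $f$ on an interval with $p(x_1,f(x_1),-f'(x_1),1)=0$ almost everywhere.
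\end{enumerate}
\end{Prop}

\begin{proof}
(1) Near a characteristic point we may assume, after multiplying $q$ by a constant, that $d_\xi\real q\neq0$. By \cite[Theorem II]{Tr}, $\imag q$ has only zeros of finite even order on the null bicharacteristics of $\real q$. It is therefore non-zero somewhere on the bicharacteristic through the given point, and it keeps the same weak sign on all nearby ones. So we may assume that $\imag q\geq0$ on the hypersurface $\real q=0$ near this point. Write $\imag q=b+c\real q$ with real analytic functions $b\geq0$ and $c$. Then $\tilde q=q/(1+ic)$ satisfies $\imag\tilde q\geq0$, and $d\tilde q=d\real q$ on $\Char P$. As in the proof of Theorem \ref{MainThm}, it follows that $p$ is microhyperbolic and that a generalized bicharacteristic would be a bicharacteristic of $\real q$ on which $q=0$. There is none.

(2) Let $\gamma$ be a generalized bicharacteristic. For one of the submanifolds $S$, the set $\gamma^{-1}(S)$ has positive measure. At almost every point of it $\dot\gamma\in TS\cap K_\gamma$. As $S$ is symplectic, Lemma \ref{ConeLemma}(3) gives $\dot\gamma=0$, which contradicts $\sigma(\theta,\dot\gamma)=1$.

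(3) Where $\pm\xi_2>0$, $p$ is microhyperbolic with respect to $\theta=\pm\partial_{\xi_1}$. On a generalized bicharacteristic we therefore have $\dot x_1=\pm1$. Lemma \ref{ConeLemma}(3), applied to rays, gives $\xi\cdot\dot x=0$. So the projection of the curve is the graph of a function $f$ of the excluded kind.
\end{proof}

\subsection{Examples}

\begin{Ex}
Let $n\geq2$, $\xi'=(\xi_1,\dots,\xi_{n-1})$ and $p=|\xi'|^2-f(x_1)^2\xi_n^2$, where $f(x_1)=x_1+ix_1^2$. Then $\Char P=\{x_1=0,\ \xi'=0\}$ consists of double points. For $0<t<1$ we have $\imag f(x_1+it)=t-t^2+x_1^2>0$. So $p$ is microhyperbolic with respect to $\theta=\partial_{x_1}$. Every curve in $\Char P$ has $\sigma(\theta,\dot\gamma)=-\dot\xi_1=0$, hence (M) holds. Thus the Theorem of Iterates holds for all operators with this principal symbol. It fails for $|D'|^2+x_1^2D_n^2$, which has the same characteristic set, by Corollary \ref{SectorCor}.
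\end{Ex}

\begin{Ex}
The Theorem of Iterates does not imply hypoellipticity. By Proposition \ref{Classes}(1) it holds for $P=(D_1+ix_1^2D_2)^2+D_2$ in $\R^2$. Operators of this kind are known to be non-hypoelliptic, cf.\ \cite{Ok}, and here this is quickly verified. For $k\in\N$ the function
\[
u_k=\exp\bigl(ikx_2+\tfrac13kx_1^3-k^{1/2}x_1-\tfrac23k^{1/4}\bigr)
\]
solves $Pu_k=0$. With $s=k^{1/4}x_1$ we have $|u_k|=\exp(\frac13k^{1/4}(s+1)^2(s-2))$. Let $\psi\in\D((-2,0))$ equal $1$ near $-1$, and put $u=\sum_kk^{-2}\psi(k^{1/4}x_1)u_k$. Then $u$ is continuous and $Pu$ is smooth. But $u$ is not smooth, since its Fourier coefficients in $x_2$ do not decrease rapidly, uniformly for $|x_1|\le2$.
\end{Ex}

\begin{Ex}\label{Bessel}
The Theorem of Iterates may depend on the lower order terms. In $\R^2$ consider
\[
P_\nu=-\partial_x^2+i(y\partial_y^2+\nu\partial_y),\qquad p=\xi^2-iy\eta^2.
\]
Iterates of operators with a similar degeneracy at a boundary were studied in \cite{BG2}. Let $H$ be the Heaviside function of $y$. For smooth $v$,
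\begin{equation}\label{jump}
P_\nu(Hv)=HP_\nu v+i(\nu-1)v(x,0)\delta(y).
\end{equation}
Thus $P_1H=0$, and the Theorem of Iterates fails for the accretive operator $P_1$. We claim that it holds for $P_3$.

Let $u$ be an analytic vector of $P_3$. By ellipticity it is analytic for $y\neq0$. Near a point $(x_0,0)$ put $u_\pm(x,w)=u(x,\pm|w|^2/4)$, where $w\in\R^6$. For $w\neq0$ we have
\[
(P_3^ku)_\pm=E_\pm^ku_\pm,\qquad E_\pm=-\partial_x^2\pm i\Delta_w.
\]
On radial functions $dw$ is a multiple of $|w|^4dy$. So the local $L^2$-norms of $|w|^{-2}(P_3^ku)_\pm$ are at most $C^{k+1}(dk)!$. Cutting off test functions in $|w|\le\eps$ and letting $\eps\to0$, we see that the identities hold across $w=0$ in the sense of distributions. Hence $u_\pm$ is an analytic vector of the elliptic operator $E_\pm$, and so it is analytic. Being radial in $w$, it is an analytic function of $(x,|w|^2)$.

Therefore $u=f+Hv$ with $f$ and $v$ analytic near $(x_0,0)$. All $P_3^ku$ are in $L^2_{loc}$, so \eqref{jump} gives $P_3^kv(x,0)=0$ for every $k$. If $v=y^kv_k(x)+O(y^{k+1})$, then $P_3^kv(x,0)=i^kv_k(x)\prod_{j=1}^kj(j+2)$. By induction $v=0$, and $u$ is analytic.
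\end{Ex}

\begin{thebibliography}{99}

\bibitem{BG1} M.~S. Baouendi and C.~Goulaouic. Nonanalytic-hypoellipticity for some degenerate elliptic operators. {\em Bull. Amer. Math. Soc.}, 78:483--486, 1972.

\bibitem{BG2} M.~S. Baouendi and C.~Goulaouic. R\'egularit\'e analytique et it\'er\'es d'op\'erateurs elliptiques d\'eg\'en\'er\'es; applications. {\em J. Funct. Anal.}, 9:208--248, 1972.

\bibitem{BM} M.~S. Baouendi and G.~M\'etivier. Analytic vectors of hypoelliptic operators of principal type. {\em Amer. J. Math.}, 104:287--319, 1982.

\bibitem{BCM} P.~Bolley, J.~Camus, and C.~Mattera. Analyticit\'e microlocale et it\'er\'es d'op\'erateurs. {\em S\'eminaire Goulaouic--Schwartz} 1978/1979, Exp. No. 13.

\bibitem{BCR} P.~Bolley, J.~Camus, and L.~Rodino. Hypoellipticit\'e analytique-Gevrey et it\'er\'es d'op\'erateurs. {\em Rend. Sem. Mat. Univ. Politec. Torino}, 45(3):1--61, 1987.

\bibitem{BBR} J.-F. Bony, N.~Burq, and T.~Ramond. Minoration de la r\'esolvante dans le cas captif. {\em C. R. Math. Acad. Sci. Paris}, 348:1279--1282, 2010.

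\bibitem{BCCJ} N.~Braun Rodrigues, G.~Chinni, P.~D. Cordaro, and M.~R. Jahnke. Lower order perturbation and global analytic vectors for a class of globally analytic hypoelliptic operators. {\em Proc. Amer. Math. Soc.}, 144:5159--5170, 2016.

\bibitem{CD} G.~Chinni and M.~Derridj. On the microlocal regularity of the analytic vectors for ``sums of squares'' of vector fields. arXiv:2201.09449.

\bibitem{CLSW} F.~H. Clarke, Yu.~S. Ledyaev, R.~J. Stern, and P.~R. Wolenski. {\em Nonsmooth analysis and control theory}. Springer, 1998.

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand, and M.~Zworski. Pseudospectra of semiclassical (pseudo-)differential operators. {\em Comm. Pure Appl. Math.}, 57:384--415, 2004.

\bibitem{De1} M.~Derridj. On Gevrey vectors of some partial differential operators. {\em Complex Var. Elliptic Equ.}, 62:1474--1491, 2017.

\bibitem{De2} M.~Derridj. Gevrey regularity of Gevrey vectors of second-order partial differential operators with non-negative characteristic form. {\em Complex Anal. Synerg.}, 6:Paper No. 10, 2020.

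\bibitem{FS1} S.~F\"urd\"os and G.~Schindl. The Theorem of Iterates for elliptic and non-elliptic operators. arXiv:2103.02285.

\bibitem{FS2} S.~F\"urd\"os and G.~Schindl. Ellipticity and the problem of iterates in Denjoy--Carleman classes. arXiv:2212.12260.

\bibitem{H1} L.~H\"ormander. {\em The analysis of linear partial differential operators I}. Second edition, Springer, 1990.

\bibitem{H3} L.~H\"ormander. {\em The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem{H4} L.~H\"ormander. {\em The analysis of linear partial differential operators IV}. Springer, 1985.

\bibitem{KK} M.~Kashiwara and T.~Kawai. Micro-hyperbolic pseudo-differential operators I. {\em J. Math. Soc. Japan}, 27:359--404, 1975.

\bibitem{KS} M.~Kashiwara and P.~Schapira. Micro-hyperbolic systems. {\em Acta Math.}, 142:1--55, 1979.

\bibitem{Ko} H.~Komatsu. A proof of Kotak\'e and Narasimhan's theorem. {\em Proc. Japan Acad.}, 38:615--618, 1962.

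\bibitem{KN} T.~Kotake and M.~S. Narasimhan. Regularity theorems for fractional powers of a linear elliptic operator. {\em Bull. Soc. Math. France}, 90:449--471, 1962.

\bibitem{Me} G.~M\'etivier. Propri\'et\'e des it\'er\'es et ellipticit\'e. {\em Comm. Partial Differential Equations}, 3:827--876, 1978.

\bibitem{Ok} T.~\=Okaji. Gevrey-hypoelliptic operators which are not $C^\infty$-hypoelliptic. {\em J. Math. Kyoto Univ.}, 28:311--322, 1988.

\bibitem{Ra} J.~Ralston. Gaussian beams and the propagation of singularities. In {\em Studies in partial differential equations}, MAA Stud. Math. 23, pages 206--248, 1982.

\bibitem{Sj} J.~Sj\"ostrand. Singularit\'es analytiques microlocales. {\em Ast\'erisque}, 95:1--166, 1982.

\bibitem{Sm} S.~K. Smirnov. Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows. {\em St. Petersburg Math. J.}, 5:841--867, 1994.

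\bibitem{SF} B.~Sz.-Nagy and C.~Foia\c{s}. {\em Harmonic analysis of operators on Hilbert space}. North-Holland, 1970.

\bibitem{TZ} S.-H. Tang and M.~Zworski. From quasimodes to resonances. {\em Math. Res. Lett.}, 5:261--272, 1998.

\bibitem{Tr} F.~Tr\`eves. Analytic-hypoelliptic partial differential equations of principal type. {\em Comm. Pure Appl. Math.}, 24:537--570, 1971.

\end{thebibliography}
\end{document}
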